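# Optimal hierarchical locally recoverable codes over arbitrary finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dukes, Micheli and Pallozzi Lavorante constructed optimal two-level locally recoverable codes with no congruence condition on the field size $q$. The fraction of $q$ that they guarantee as length decays exponentially in the number of small blocks per large block. We construct optimal codes of length $\frac12(\sqrt q+1)^2-O(1)$ for every fixed hierarchy of any depth, every dimension, and every sufficiently large prime power $q$. For subcodes of Reed–Solomon codes this is best possible up to the $O(1)$ term, unless $\mathrm{PGL}_2(\mathbb F_q)$ has a subgroup whose order is the largest block size. For one or two levels, we also show that all parameters are attained over a field of size $O_\varepsilon(n^{10/9+\varepsilon})$, where $n$ is the length.

## 1. Introduction

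### 1.1 Setting

A *profile* of depth $h\ge1$ consists of integers $1=n_0<n_1<\dots<n_h=N$ with $n_{j-1}\mid n_j$, and integers $\lambda_1,\dots,\lambda_h$ with $1\le\lambda_j<n_j$. Let $N\mid n$, and number the coordinates $0,\dots,n-1$. The *level-$j$ blocks* are the intervals $[in_j,(i+1)n_j)$. A code *has the profile* if its restriction to each level-$j$ block corrects $\lambda_j$ erasures.

Depth one gives ordinary locally recoverable codes with disjoint repair groups. The codes of [DMP] have

$$h=2,\qquad (n_1,\lambda_1)=(b+1,1),\qquad (n_2,\lambda_2)=(a+\lambda,\lambda),\qquad 2\le\lambda\le b.$$

Call an integer $e\ge0$ *$j$-free* if $e\bmod n_i\ge\lambda_i$ for all $1\le i\le j$, and *free* if it is $h$-free. Let $\kappa(n,d)$ be the number of free integers in $[d-1,n)$. Let $\rho$ be the number of free integers in $[0,N)$.

**Lemma 1.** A linear $[n,k,d]$ code with the profile satisfies $k\le\kappa(n,d)$.

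*Proof.* Let $e$ be the last nonzero position of a nonzero codeword. Then $e\ge d-1$. In the level-$j$ block containing $e$, the word has more than $\lambda_j$ nonzero entries, none after $e$. Hence $e\bmod n_j\ge\lambda_j$. So projection onto the free positions in $[d-1,n)$ is injective. ∎

Thus $k\le\rho n/N$, and $d-1$ is at most the $k$-th largest free integer below $n$. A code is *optimal* if the latter bound is an equality.

For $h=2$, write $k-1=s\rho+k_1$ with $0\le k_1<\rho$. The bound becomes

$$d\le n-sN-k_1-\lambda_1\left\lfloor\frac{k_1}{n_1-\lambda_1}\right\rfloor .$$

For the profiles of [DMP] this is exactly their bound, so the two notions of optimality agree.

The least $j$-free integer lies in $[\lambda_j,n_j)$. Replacing $\lambda_j$ by it leaves all the sets of $i$-free integers unchanged and only strengthens the local requirement. For constructions there is therefore no loss in assuming, **as we do throughout**, that

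$$\lambda_j\bmod n_i\ge\lambda_i\qquad(1\le i<j\le h).\tag{1}$$

The profiles of [DMP] satisfy (1).

### 1.2 Previous results

**Special fields.** Extending Tamo and Barg [TB], Sasidharan, Agarwal and Kumar [SAK] constructed hierarchical codes of length up to $q-1$ when $N\mid q-1$. Chen and Barg [CB] gave cyclic versions. Subgroups of $\mathrm{PGL}_2(\mathbb F_q)$ give lengths up to $q+1$ for one level [JMX] and two levels [BBV]. All of these require a subgroup of order $N$ in $\mathrm{PGL}_2(\mathbb F_q)$.

**Arbitrary fields.** For one level, the general existence results give about $q/N!$ blocks [TB], or $q/|G|+O(\sqrt q)$ blocks from a suitable polynomial with monodromy group $G$ [Mi]. For two levels and $\rho\mid k$, [DMP] composes an inner polynomial of degree $n_1$ with an outer polynomial of degree $\beta=n_2/n_1$. In terms of their monodromy groups, the guaranteed length is

$$\frac{Nq}{|G_{\rm in}|^{\beta}\,|G_{\rm out}|}+O(\sqrt q).\tag{2}$$

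The main term is at most $q/n_1^{\beta-1}\le q/3$. For generic polynomials it is $Nq/((n_1!)^\beta\beta!)$.

**Rational functions.** A fibre of a rational function of degree $N$ is *split* if it consists of $N$ distinct points of $\mathbb P^1(\mathbb F_q)$. Liu, Mesnager, Tang and Zheng [LMTZ] turn split fibres into optimal one-level codes when $\lambda_1=1$ and $\rho\mid k$. Jaindungarwal and Vaghasiya [JV] determine the smallest possible monodromy groups for $N\le6$ in characteristic two.

**Special parameters.** Optimal one-level codes longer than $q+1$ are known for small distances [GXY], and for particular localities and dimensions [LMX, MX, MQW]. Isogenies were used in [BH+] to obtain arbitrary locality, but those codes live on the elliptic curve and are not optimal in general.

To my knowledge, no earlier result gives optimal codes of length $cq$, with $c>0$ absolute, for every block size, every dimension and all large $q$, even in depth one.

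### 1.3 New results

Put

$$\Theta=0\quad\text{if }h\le2,\qquad \Theta=N\sum_{j=1}^h\binom{n_j-1}{\lambda_j-1}\quad\text{if }h\ge3 .$$

This number depends only on the profile. Generalized Reed–Solomon (GRS) codes may use any points of $\mathbb P^1(\mathbb F_q)$.

**Theorem A.** Take any profile and any prime power $q\ge N^2/4$. Let $n$ be a positive multiple of $N$ with

$$n\le\tfrac12(\sqrt q+1)^2-3N-\Theta .$$

For every $1\le k\le\rho n/N$ there is an optimal linear $[n,k]$ code over $\mathbb F_q$ with this profile. It is a subcode of a GRS code with the same minimum distance.

For $h\le2$ the construction is deterministic, and **every** prime power $q\ge\max(2n,9N^2)$ works. Compared with [DMP], the theorem replaces (2) by $(\frac12+o(1))q$ and removes the restrictions on the depth, the local distances and the dimension.

**Theorem B.** Let $\varepsilon>0$. For every profile of depth at most two and every positive multiple $n$ of $N$, there is a prime

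$$p=O_\varepsilon\big(n+N^{10/9+\varepsilon}\big)$$

such that optimal codes of length $n$ and all dimensions $1\le k\le\rho n/N$ exist over $\mathbb F_p$. The implied constant does not depend on the profile.

**Theorem C.** Suppose that $q\ge16N^2$ and that $\mathrm{PGL}_2(\mathbb F_q)$ has no subgroup of order $N$. The latter holds, for example, if $N\nmid q^3-q$.

1. The maximum number $\ell_{\max}$ of split fibres of a rational function of degree $N$ over $\mathbb F_q$ satisfies
$$\frac{(\sqrt q+1)^2}{2N}-3<\ell_{\max}\le\frac{(\sqrt q+1)^2}{2N}.$$
2. Suppose that $h=1$ or $\lambda_h>\lambda_{h-1}$, and that $k/\rho$ is an integer with $1<k/\rho<n/N$. If an optimal $[n,k]$ code is contained in a GRS code with the same distance, then $n\le\frac12(\sqrt q+1)^2$.

The condition $\lambda_h>\lambda_{h-1}$ says that the top level is not redundant. Part 2 concerns Reed–Solomon subcodes only. We claim no such bound for arbitrary linear codes, and we do not improve the longer codes known for the special fields and parameters of §1.2.

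**Method.** The blocks are fibres of the maps that isogenies induce on $x$-coordinates. These are the classical Lattès-type maps. The idea of using chains of them in place of missing multiplicative subgroups comes from the fast Fourier transform of Ben-Sasson, Carmon, Kopparty and Levit [BCKL].

Such maps generally have no totally ramified point, so the nested polynomial expansions of [DMP] are unavailable. Instead we describe a linear family of parity-check matrices, all of which give the required global distance and at least the required dimension. We then show that each local distance is attained somewhere in this family.

## 2. From towers of rational functions to codes

A *tower* is a sequence $f_0=x,f_1,\dots,f_h\in\mathbb F_q(x)$ with $\deg f_j=n_j$ and $f_j\in\mathbb F_q(f_{j-1})$.

**Proposition 2.** Suppose that $f_h$ has $\ell$ split fibres, and one further fibre, possibly ramified, all of whose points are rational. Then the conclusion of Theorem A holds for every positive multiple $n$ of $N$ with $n\le\ell N-\Theta$.

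This section proves the proposition. Fix $n$ and $k$, and let $\mu$ be the $k$-th largest free integer below $n$. By Lemma 1, a code with the profile, dimension at least $k$ and distance at least $\mu+1$ has exactly these parameters and is optimal.

### 2.1 Two identities

Let $g_j$ be the number of $(j-1)$-free integers in $[0,\lambda_j)$. In particular $g_1=\lambda_1$.

The integers that are $(i-1)$-free but not $i$-free form $g_i$ residue classes modulo $n_i$, with representatives below $\lambda_i$. So if $m\bmod n_i\ge\lambda_i$, exactly $g_i(\lfloor m/n_i\rfloor+1)$ of them lie in $[0,m)$. Taking $m=\mu$, and then $m=\lambda_j$ with (1), gives

$$k=n-\mu-\sum_{j=1}^h g_j\Big(\frac n{n_j}-\Big\lfloor\frac\mu{n_j}\Big\rfloor-1\Big),\tag{3}$$

$$\lambda_j=g_j+\sum_{1\le i<j}g_i\Big(\Big\lfloor\frac{\lambda_j}{n_i}\Big\rfloor+1\Big).\tag{4}$$

### 2.2 Divisors

Let $S_0$ be the union of the $\ell$ split fibres. For each $j$, it is a union of split fibres of $f_j$. These partitions are nested, and we number $S_0$ so that their parts are the level-$j$ blocks.

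Write the divisor of the further fibre as $z_1+\dots+z_N$, with repetitions allowed. Because $f_j$ factors through $f_{j-1}$, we can order the terms so that, for every $j$, each run $z_{tn_j+1}+\dots+z_{(t+1)n_j}$ is a fibre divisor of $f_j$. Put $F_j=z_1+\dots+z_{n_j}$.

All divisors on the $x$-line below are integer combinations of the $z_i$, so their supports avoid $S_0$. Such a divisor has *level $j$* if it equals $f_j^*\Delta$ for a divisor $\Delta$ on $\mathbb P^1$. In that case its degree is $n_j\deg\Delta$, the support of $\Delta$ avoids $f_j(S_0)$, and it also has level $i$ for every $i\le j$.

Let $L(A)$ denote the Riemann–Roch space of $A$ over $K$, where $K$ is $\mathbb F_q$ or its algebraic closure. We use two elementary facts.

* **Interpolation.** If $A$ is a divisor on $\mathbb P^1$ of degree $m-1\ge0$, then evaluation at any $m$ distinct $K$-points outside its support is an isomorphism $L(A)\to K^m$.
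* **Products.** If $A-A'\ge f_j^*\Delta$, $u\in L(A')$ and $w\in L(\Delta)$, then $u\cdot(w\circ f_j)\in L(A)$.

Expand $\mu-1=\sum_{i=0}^ha_in_i$ with integers $a_i\ge0$, where $a_i<n_{i+1}/n_i$ for $i<h$. For $1\le j\le h$ define

$$R=\sum_{i=0}^ha_iF_i,\qquad R_j=\sum_{i=0}^{j-1}a_iF_i,\qquad v_j=\mu\bmod n_j .$$

Since $\mu$ is free, $v_j\ge\lambda_j\ge1$. Therefore:

* $\deg R=\mu-1$ and $\deg R_j=v_j-1$;
* $R-R_j$ has level $j$ and degree $n_j\lfloor\mu/n_j\rfloor$;
* $R_j-R_i$ has level $i$ whenever $i<j$.

### 2.3 A family of codes

A *check system* is a tuple $u=(u_{j,s})$ with $u_{j,s}\in L(R_j)$, for $1\le j\le h$ and $1\le s\le g_j$. If $X$ is a union of level-$j$ blocks, let $\Lambda_j(X)\subseteq K^X$ be spanned by the vectors

$$\mathbf 1_B\,u_{i,s}\qquad(1\le i\le j,\ \ 1\le s\le g_i,\ \ B\subseteq X\text{ a level-}i\text{ block}).\tag{5}$$

Put $\Lambda_0(X)=0$. For $u$ defined over $\mathbb F_q$ and a union $S$ of $n/N$ level-$h$ blocks, set

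$$C(u,S)=\big(\Lambda_h(S)+L(R)|_S\big)^\perp .$$

**Lemma 3.** For every such $u$ and $S$, the code $C(u,S)$ has dimension at least $k$ and lies in a GRS code of distance $\mu+1$.

*Proof.* The space $L(R)|_S$ is a GRS code of dimension $\mu$. Its dual is a GRS code of distance $\mu+1$.

Let $P_j$ be the space of functions on $S$ that are constant on level-$j$ blocks. It has dimension $n/n_j$, and $\Lambda_h(S)=\sum_{j,s}u_{j,s}P_j$.

Write $R-R_j=f_j^*\Delta$, so that $\deg\Delta=\lfloor\mu/n_j\rfloor<n/n_j$. By interpolation, the functions $w\circ f_j$ with $w\in L(\Delta)$ give a subspace of $P_j$ of dimension $\lfloor\mu/n_j\rfloor+1$. Multiplication by $u_{j,s}$ sends this subspace into $L(R)|_S$. Hence the image of $u_{j,s}P_j$ modulo $L(R)|_S$ has dimension at most $n/n_j-\lfloor\mu/n_j\rfloor-1$. Sum over $j$ and $s$ and apply (3). ∎

Say that $u$ is *good* on a level-$j$ block $B$ if $\Lambda_j(B)$ projects onto $K^T$ for every $T\subset B$ of size $\lambda_j$. Then no nonzero vector of weight at most $\lambda_j$ is orthogonal to $\Lambda_j(B)$. So if $u$ is good on every block of every level in $S$, the code $C(u,S)$ has the profile and is the code we want.

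### 2.4 Attaining one local distance at a time

**Lemma 4.** Fix $j$. There are divisors $\Gamma\le R_j$ of degree $\lambda_j-1$ and $\Gamma_i\le R_i$ of degree $\lambda_i-1$, for $1\le i<j$, such that

$$\Gamma-\Gamma_i\ge f_i^*\Delta_i$$

for some level-$i$ divisor $f_i^*\Delta_i$ with $\deg\Delta_i=\lfloor\lambda_j/n_i\rfloor$.

*Proof.* Write $Z_t=z_1+\dots+z_t$. Let $m=v_j-\lambda_j\in[0,n_j)$ and $\Gamma=R_j-Z_m$.

Fix $i<j$, and put $r=m\bmod n_i$ and $\sigma=\lambda_j\bmod n_i$. Then $\sigma\equiv v_i-r\pmod{n_i}$. The divisors $Z_{m-r}$ and $Z_{m-r+n_i}$ have level $i$, and $Z_{m-r}\le Z_m\le Z_{m-r+n_i}$.

*Case $r\le v_i$.* Here $\sigma=v_i-r$. Take $\Gamma_i'=R_i-(Z_m-Z_{m-r})$. Its degree is $\sigma-1$, which is at least $\lambda_i-1$ by (1). Moreover

$$\Gamma-\Gamma_i'=R_j-R_i-Z_{m-r}.$$

*Case $r>v_i$.* Here $\sigma=v_i-r+n_i$. Take $\Gamma_i'=R_i$, of degree $v_i-1\ge\lambda_i-1$. Then

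$$\Gamma-\Gamma_i'\ge R_j-R_i-Z_{m-r+n_i}.$$

In both cases the right side has level $i$ and degree $\lambda_j-\sigma=n_i\lfloor\lambda_j/n_i\rfloor$. Subtract a nonnegative multiple of $z_1$ from $\Gamma_i'$ to obtain $\Gamma_i$ of degree $\lambda_i-1$. This preserves all the inequalities. ∎

**Lemma 5.** For each $j$, some check system over $\overline{\mathbb F}_q$ is good on all level-$j$ blocks. If $h\le2$, some check system over $\mathbb F_q$ is good on all blocks of all levels.

*Proof.* Fix $j$ and take the divisors of Lemma 4.

*Step 1.* For $i=1,\dots,j-1$ in turn, we choose $u_{i,s}\in L(\Gamma_i)\subseteq L(R_i)$ so that the generators (5) of $\Lambda_i(B)$ are linearly independent for every level-$i$ block $B$.

Suppose this has been done below level $i$. Let $B$ be a level-$i$ block. The generators of $\Lambda_{i-1}(B)$ are independent, because distinct level-$(i-1)$ blocks are disjoint.

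Let $T$ consist of the first $\lambda_i$ positions of $B$. For $1\le i'<i$, it meets $\lfloor\lambda_i/n_{i'}\rfloor+1$ blocks of level $i'$. By (4), the projection of $\Lambda_{i-1}(B)$ to $K^T$ has dimension at most $\lambda_i-g_i$. On the other hand, $L(\Gamma_i)$ maps onto $K^T$. So the image of $L(\Gamma_i)$ in $K^B/\Lambda_{i-1}(B)$ has dimension at least $g_i$.

The required independence on $B$ is therefore a nonempty Zariski-open condition on $(u_{i,s})_s\in L(\Gamma_i)^{g_i}$. Over $\overline{\mathbb F}_q$, the conditions for the finitely many blocks $B$ can be met simultaneously.

*Step 2.* Consider the products $u_{i,s}\cdot(w\circ f_i)$, where $i<j$, $s\le g_i$, and $w$ runs over a basis of $L(\Delta_i)$. They lie in $L(\Gamma)$, and by (4) there are $\lambda_j-g_j$ of them. On every level-$j$ block $B$ they restrict to elements of $\Lambda_{j-1}(B)$.

They are linearly independent. Indeed, suppose that $\sum_{i,s}u_{i,s}\cdot(w_{i,s}\circ f_i)=0$ with $w_{i,s}\in L(\Delta_i)$. Restrict to one level-$j$ block $B$. By Step 1, each $w_{i,s}$ vanishes at all $n_j/n_i$ points of $f_i(B)$. Since $n_j/n_i>\deg\Delta_i$, we get $w_{i,s}=0$.

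Complete these products to a basis of $L(\Gamma)\subseteq L(R_j)$ by elements $u_{j,1},\dots,u_{j,g_j}$. Set $u_{i,s}=0$ for $i>j$. Then $\Lambda_j(B)\supseteq L(\Gamma)|_B$ for every level-$j$ block $B$. By interpolation, $u$ is good on $B$.

*The case $h\le2$.* Take $j=h$. Step 1 is empty if $h=1$. If $h=2$, it is achieved by any $\mathbb F_q$-basis of $L(\Gamma_1)$, and this choice is good on all level-one blocks by interpolation. Step 2 is linear algebra over $\mathbb F_q$. ∎

### 2.5 Proof of Proposition 2

For $h\le2$, combine Lemmas 3 and 5.

For $h\ge3$, choose a check system $u$ over $\mathbb F_q$ uniformly at random. Fix a level-$j$ block $B$ and a subset $T\subset B$ of size $\lambda_j$. Restrict the generators of $\Lambda_j(B)$ to $T$. The entries of the resulting matrix are linear forms in the coordinates of $u$.

By Lemma 5, some $\lambda_j\times\lambda_j$ minor of this matrix is a nonzero polynomial, of degree $\lambda_j$. By the Schwartz–Zippel lemma it vanishes with probability at most $\lambda_j/q$.

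Discard each level-$h$ block containing a block, possibly itself, on which $u$ is not good. A given level-$h$ block is discarded with probability at most

$$\sum_{j=1}^h\frac N{n_j}\binom{n_j}{\lambda_j}\frac{\lambda_j}q=\frac\Theta q .$$

The further fibre contains a rational point, so $\ell N\le q$. The expected number of discarded coordinates is thus at most $\Theta$. For some $u$, at least $\ell N-\Theta\ge n$ coordinates remain. Let $S$ be a union of $n/N$ remaining blocks and apply Lemma 3. ∎

## 3. Towers over arbitrary finite fields

We use standard facts on isogenies [Si, Chapter III].

**Lemma 6.** Let $E/\mathbb F_q$ be an elliptic curve with $M$ rational points, where $N\mid M$. Then there is a tower satisfying the hypothesis of Proposition 2 with $\ell\ge M/(2N)-2$.

*Proof.* Since $E(\mathbb F_q)$ is abelian, it has subgroups $0=H_0\subset H_1\subset\dots\subset H_h=H$ with $|H_j|=n_j$. Let $\phi_j:E\to E_j=E/H_j$ be the quotient isogeny. It is separable, has degree $n_j$, and is defined over $\mathbb F_q$.

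Let $x_j:E_j\to\mathbb P^1$ be a Weierstrass $x$-coordinate, and put $x=x_0$. In every characteristic, $x_j$ is the degree-two quotient by $\pm1$. The function $x_j\circ\phi_j$ is invariant under $-1$, so

$$x_j\circ\phi_j=f_j\circ x$$

for a rational function $f_j$ over $\mathbb F_q$ of degree $n_j$. The same argument for the isogeny $E_{j-1}\to E_j$ shows that $f_j\in\mathbb F_q(f_{j-1})$.

Over $\overline{\mathbb F}_q$, the fibre of $f_h$ through $x(P)$ is the set $x(P+H)$. If $P\in E(\mathbb F_q)$, all its points are rational. If also $2P\notin H$, no two points of $P+H$ are negatives of each other, so the fibre is split.

The cosets with $2P\in H$ form the $2$-torsion of $E(\mathbb F_q)/H\subseteq E_h(\mathbb F_q)$, so there are at most four of them. The other cosets come in pairs $\pm P+H$, and distinct pairs give distinct fibres. This yields at least $(M/N-4)/2$ split fibres. Use $x(H)$ as the further fibre. ∎

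We need the following part of the Deuring–Waterhouse theorem [Wa, Theorem 4.1].

> Let $t$ be an integer with $|t|\le2\sqrt q$. If $\gcd(t,q)=1$, or if $q$ is prime, then some elliptic curve over $\mathbb F_q$ has $q+1-t$ rational points.

**Proof of Theorem A.** Let $p$ be the characteristic and let $w=\lfloor2\sqrt q\rfloor\ge N$. The $2N$ consecutive integers ending at $q+1+w$ all lie within $2\sqrt q$ of $q+1$, and all exceed $(\sqrt q+1)^2-2N$.

They include two consecutive multiples of $N$. These cannot both be $1$ modulo $p$, since then $p$ would divide $N$ and hence both multiples. So one of them, $M$, satisfies $\gcd(q+1-M,q)=1$ and is the order of an elliptic curve over $\mathbb F_q$. Lemma 6 gives a tower with

$$\ell N\ge M/2-2N>\tfrac12(\sqrt q+1)^2-3N.\tag{6}$$

Apply Proposition 2. ∎

**Example.** Take $q=256$, $(n_1,\lambda_1)=(7,1)$ and $(n_2,\lambda_2)=(14,2)$. Since $7\nmid q^3-q$, the subgroup constructions do not apply. For the same reason $|G_{\rm in}|\ge14$, so the main term of (2) is less than one block.

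There is an elliptic curve over $\mathbb F_{256}$ with $280=257+23$ points. In characteristic two there are at most two $2$-torsion points, so the proof of Lemma 6 gives nine split fibres. We obtain optimal codes of length $126$ in every dimension up to $99$, including a $[126,88,17]$ code.

**Proof of Theorem B.** Heath-Brown [HB] proved that, for every $\eta>0$,

$$\sum_{p\le X,\ p'-p\ge\sqrt p}(p'-p)=O_\eta(X^{3/5+\eta}),\tag{7}$$

where $p$ runs over primes and $p'$ is the next prime after $p$. Put $X=A\max(n,N^{10/9+\varepsilon})$, where $A\ge8$ is sufficiently large in terms of $\varepsilon$.

If $N\le\sqrt X$, Theorem A applies to any prime $p\in[X,2X]$, because $n+3N\le4n\le p/2$.

Suppose that $N>\sqrt X$. For a multiple $M\in[X,2X]$ of $N$, let $p$ be the largest prime not exceeding $M$. By Bertrand's postulate, $p\ge X/2$. Call $M$ *bad* if $M-p\ge\sqrt p$.

A bad $M$ lies in a prime gap $[p,p')$ of length $G\ge\sqrt p\ge\sqrt{X/2}$. That gap contains at most $G/N+1\le3G/\sqrt X$ multiples of $N$. By (7), there are $O_\eta(X^{1/10+\eta})$ bad multiples.

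Put $\theta=(10/9+\varepsilon)^{-1}<9/10$. The interval $[X,2X]$ contains at least $X/(2N)\ge X^{1-\theta}/2$ multiples of $N$. Fix $\eta<9/10-\theta$. For large $A$, some multiple $M$ is not bad.

The corresponding prime $p\le2X$ satisfies $|p+1-M|\le2\sqrt p$, so $M$ is the order of an elliptic curve over $\mathbb F_p$. Since $M\ge8n\ge2n+4N$, Lemma 6 gives $\ell N\ge n$. Apply Proposition 2. ∎

## 4. Sharpness: proof of Theorem C

### 4.1 Rational functions

The lower bound in part 1 is (6). The upper bound uses a genus estimate for a compositum, as in [JV].

Let $f$ have degree $N$ and $\ell\ge1$ split fibres. Then $\mathbb F_q(x)/\mathbb F_q(f)$ is separable. It is not Galois, because its Galois group would be a subgroup of $\mathrm{PGL}_2(\mathbb F_q)$ of order $N$.

Choose a conjugate $y$ of $x$ over $\mathbb F_q(f)$ with $y\notin\mathbb F_q(x)$, and put $F=\mathbb F_q(x,y)$. Both $\mathbb F_q(x)$ and $\mathbb F_q(y)$ have degree $N$ over $\mathbb F_q(f)$. Hence

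$$m:=[F:\mathbb F_q(x)]=[F:\mathbb F_q(y)],\qquad 2\le m<N.$$

A place that splits completely in both subfields splits completely in their compositum [St, §3.9]. So $F$ has at least $\ell Nm$ places with residue field $\mathbb F_q$. In particular, its full constant field is $\mathbb F_q$.

By Riemann's inequality [St, §3.11], the genus of $F$ is at most $(m-1)^2$. The Hasse–Weil bound now gives

$$\ell N\le\frac{q+1+2(m-1)^2\sqrt q}{m}
=\frac{(\sqrt q+1)^2}{2}-\frac{(m-2)\big(q+1-2(2m-1)\sqrt q\big)}{2m}.$$

The subtracted term is nonnegative, since $m\ge2$ and $\sqrt q\ge4N>4m$. This proves part 1.

### 4.2 Reed–Solomon subcodes

Let $C$ be as in part 2. We show that its level-$h$ blocks are split fibres of a single rational function of degree $N$. Part 1 then gives the result.

Write $n=\ell N$ and $k=(t+1)\rho$, where $1\le t\le\ell-2$. The least free integer is $\lambda_h$, so optimality gives

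$$n-d=tN+r,\qquad r=N-\lambda_h-1.$$

After scaling coordinates, $C$ consists of evaluations of binary forms of degree $tN+r$ at fixed representatives of $n$ distinct points of $\mathbb P^1(\mathbb F_q)$. For each level-$h$ block $B$, let $P_B$ be a nonzero form of degree $N$ vanishing on $B$. For a set $J$ of such blocks, put $P_J=\prod_{B\in J}P_B$.

By Lemma 1, $\dim C|_B\le\rho$ for every $B$. If $|J|=t$, the subcode vanishing on the blocks of $J$ therefore has dimension at least $\rho$. Its elements have the form $P_Jw$ with $w$ of degree $r<N$, so it restricts injectively to every block $B\notin J$. Consequently

$$\dim C|_B=\rho,\qquad C|_B\subseteq G_{J,B}:=\{(P_Jw)|_B: w\text{ a form of degree }r\}.$$

The code $G_{J,B}$ has distance $N-r=\lambda_h+1$.

Fix distinct blocks $B_1,B_2$ and put $\gamma=P_{B_1}/P_{B_2}$. This is a rational function of degree $N$, equal to $0$ on $B_1$ and to $\infty$ on $B_2$. It remains to show that $\gamma$ is constant on each other block $B$.

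Choose a set $J_0$ of $t-1$ blocks different from $B,B_1,B_2$. Applying the inclusion above to $J_0\cup\{B_1\}$ and to $J_0\cup\{B_2\}$ shows that both $C|_B$ and $\gamma\cdot C|_B$ lie in $G_{J_0\cup\{B_1\},B}$. Number the positions of $B$ as $0,\dots,N-1$ in any way compatible with its sub-blocks, and let $\gamma_e$ be the value of $\gamma$ at position $e$. Then:

$$\text{for }c\in C|_B,\text{ the vector }(\gamma-\gamma_0)c\text{ is zero or has weight greater than }\lambda_h.\tag{8}$$

By the proof of Lemma 1, projection of $C|_B$ onto its $\rho$ free positions is injective, hence bijective. For a free position $e$, let $c_e\in C|_B$ be the word equal to $1$ at $e$ and $0$ at the other free positions. Its last nonzero position is free, so it is $e$.

The word $c_{\lambda_h}$ has weight greater than $\lambda_h$, so its support is exactly $\{0,\dots,\lambda_h\}$. By (8),

$$\gamma_0=\gamma_1=\dots=\gamma_{\lambda_h}.\tag{9}$$

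We next find a position $e$ in the second level-$(h-1)$ block of $B$, depending only on the profile, with $\gamma_e=\gamma_0$. Level-zero blocks are single positions.

*If $\lambda_h\ge n_{h-1}$,* take $e=n_{h-1}$ and use (9). This includes the case $h=1$.

*If $\lambda_h<n_{h-1}$,* take $e=n_{h-1}+\lambda_{h-1}$, which is free. Consider the restriction of $c_e$ to the first level-$(h-1)$ block. If it is nonzero, its last nonzero position is $(h-1)$-free, by the argument of Lemma 1. That position is not free, so it is less than $\lambda_h$. By (9), the vector $(\gamma-\gamma_0)c_e$ is therefore supported in $\{n_{h-1},\dots,e\}$. This set has size $\lambda_{h-1}+1\le\lambda_h$. By (8) the vector is zero, and so $\gamma_e=\gamma_0$.

Any two points of $B$ in different level-$(h-1)$ blocks can be placed at positions $0$ and $e$ by a compatible numbering. Thus $\gamma$ takes the same value at any two such points. There are at least two level-$(h-1)$ blocks in $B$, so $\gamma$ is constant on $B$. ∎
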